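\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\tn{\widetilde\nu}
\newcommand\wh{\widehat}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\om{\omega}
\newcommand\vp{\varphi}
\newcommand\eps{\varepsilon}
\newcommand\TD{T_{\mathrm D}}
\newcommand\TN{T_{\mathrm N}}
\newcommand\im{\operatorname{Im}}

\begin{document}

\title[Two spectra down to the critical exponent]{Inverse spectral problems for
Sturm--Liouville operators with singular potentials: the Sobolev scale down to
the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 34A55, Secondary 34B24, 34L20}
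\keywords{Inverse spectral problems, two spectra, Miura potentials, impedance,
Sobolev spaces of negative order}

\begin{abstract}
Hryniv and Mykytyuk characterized the two spectra of positive Sturm--Liouville
operators with potentials $q\in W_2^{s-1}(0,1)$, $s\in[0,1]$. These are the
potentials $q=\tau'+\tau^2$ with $\tau\in W_2^s(0,1)$, and in this form the
operators make sense for all $s\ge-\frac12$. We characterize the two spectra on
the entire remaining range $-\frac12\le s<0$, the critical exponent included.
The criterion is an explicit nonlinear series in the eigenvalues. We also prove
that no linear criterion exists for any negative $s$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intr}

All coefficients in this paper are real-valued. Let $q=\si'$ with
$\si\in L_2(0,1)$, and let $\TD$ and $\TN$ be the realizations of
$-\frac{d^2}{dx^2}+q$ under the boundary conditions $u(0)=u(1)=0$ and
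$(u'-\si u)(0)=u(1)=0$ respectively. Assume that both operators are positive.
We write their eigenvalues in increasing order as $\la_n^2$ and $\mu_n^2$, with
$\la_n,\mu_n>0$, and merge the two sequences by setting
\[
 \nu_{2n-1}:=\mu_n,\qquad \nu_{2n}:=\la_n,\qquad \tn_k:=\nu_k-\pi k/2 .
\]
It is known that
\begin{itemize}
\item[(A1)] $0<\nu_1<\nu_2<\dots$, i.e., the two spectra interlace;
\item[(A2)] $(\tn_k)\in\ell_2$.
\end{itemize}
Hryniv and Mykytyuk \cite[Theorem~1.1]{HM} found how the smoothness of $\si$ is
encoded in these numbers.

\begin{theoremA}
Let $s\in[0,1]$. Two sequences $(\la_n^2)$ and $(\mu_n^2)$ are the spectra of
positive operators $\TD$ and $\TN$ with $\si\in W_2^s(0,1)$ if and only if (A1)
and (A2) hold and $\sum_k(-1)^{k-1}\tn_k\sin\pi kx$ belongs to $W_2^s(0,1)$.
\end{theoremA}

For $s<\frac12$ the last two requirements amount to
\begin{equation}\label{eq:lin}
 \sum_{k=1}^\infty k^{2s}\,\tn_k^2<\infty .
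\end{equation}
Savchuk and Shkalikov \cite{SS1,SS2} treated all $s\ge0$ and proved uniform
stability for $s>0$; Hryniv \cite{H} obtained uniform stability also for $s=0$.
Operators in impedance form with $W_p^1$ impedances, $p\ge1$, are covered
by~\cite{AHM}, and even measure potentials by the recent paper~\cite{ZQC}. In
all these results $\tn_k\to0$, and apart from interlacing the spectra are
described by a linear space of sequences. The direct problem for Dirac
operators with certain distributional potentials is studied in~\cite{MS}, but
we know of no description of the spectra for negative~$s$.

Our purpose is to supply this description. For $s<0$ the eigenvalues are not
continuous in $\si\in W_2^s(0,1)$, so the potential has to be renormalized.
This is done by the Miura substitution (cf.~\cite{KPST})
\begin{equation}\label{eq:miura}
 \si(x)=\tau(x)+\int_0^x\tau^2,\qquad q=\tau'+\tau^2 .
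\end{equation}
For $s\in[0,1]$, the functions $\tau\in W_2^s(0,1)$ parametrize exactly the
operators of Theorem~A (Remark~\ref{rem:miura}). If $\vp'=2\tau$ and
$h=e^{\vp}$, these operators are unitarily equivalent to
\begin{equation}\label{eq:imp}
 f\mapsto-h^{-1}(hf')'\quad\text{in }L_2((0,1);h\,dx)
\end{equation}
with the boundary conditions $f(0)=f(1)=0$ and $(hf')(0)=f(1)=0$. We take this
as the definition of $\TD$ and $\TN$ whenever $h^{\pm1}\in L_1(0,1)$. That is
the case for every $\tau\in W_2^s(0,1)$ if and only if $s\ge-\frac12$ (see the
Appendix). The endpoint $s=-\frac12$ is also the exponent that is critical for
the scaling $\tau(x)\mapsto\kappa\tau(\kappa x)$.

The criterion involves the numbers
\[
 \ga_k:=\frac12\prod_{j\ne k}\Bigl|1-\frac{\nu_k^2}{\nu_j^2}\Bigr|^{-1},
 \qquad \Gamma_k:=\ga_1+\dots+\ga_k .
\]
They play the role of norming constants at $x=1$, and $\ga_k=1$ if $\tau=0$.
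Condition (A2) is replaced by the much weaker condition
\begin{itemize}
\item[(A2$'$)] $\tn_k=o(k)$, \ $\sum_k\ga_k=\infty$, \ and \
 $\sum_k\ga_k/k^2<\infty$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $s\in[-\frac12,\frac12)$. Two sequences $(\la_n^2)$ and $(\mu_n^2)$ are the
spectra of $\TD$ and $\TN$ for some $\tau\in W_2^s(0,1)$ if and only if (A1)
and (A2$'$) hold and
\begin{equation}\label{eq:main}
 \sum_{k=1}^\infty k^{2s}\,\frac{k\ga_k}{\Gamma_k}\,\sin^2\tn_k<\infty .
\end{equation}
Such a $\tau$ is unique.
\end{theorem}

For $s\ge0$ one has $\tn_k\to0$ and $k\ga_k/\Gamma_k\to1$, so that
\eqref{eq:main} turns into~\eqref{eq:lin}. The new range is
$s\in[-\frac12,0)$. Together with the results for $s\ge0$ quoted above, it
exhausts the exponents for which the problem is defined on all of
$W_2^s(0,1)$. At $s=0$ the criterion comes from an exact identity of Parseval
type.

\begin{theorem}\label{thm:pars}
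If $\tau\in L_2(0,1)$, then $\Gamma_k/k$ has a limit $\ga\in(0,\infty)$, and
\[
 \int_0^1\tau^2\,dx=\frac2\ga\sum_{k=1}^\infty\ga_k\sin^2\tn_k .
\]
\end{theorem}

One might expect \eqref{eq:lin} itself to persist for negative $s$. It fails in
both directions, and no other linear condition can take its place.

\begin{theorem}\label{thm:fail}
Let $s\in[-\frac12,0)$.
\begin{itemize}
\item[(a)] The set of $\tau$ whose spectra satisfy \eqref{eq:lin} is of first
 category in $W_2^s(0,1)$.
\item[(b)] There is a sequence $(\tn_k)$ satisfying (A1) and \eqref{eq:lin}
 that corresponds to no $\tau\in W_2^s(0,1)$, although $(\tn_k/2)$ does. Hence
 the admissible sequences $(\tn_k)$ are not described by (A1) and membership
 in a linear space.
\end{itemize}
\end{theorem}

Below the critical exponent the operators are defined only under an additional
assumption. If $\vp$ is bounded, its smoothness can still be read from the
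spectra, by a criterion of a different kind.

\begin{theorem}\label{thm:super}
Let $s\in(-1,-\frac12)$ and $\vp\in L_\infty(0,1)$. Then $\tau\in W_2^s(0,1)$ if
and only if
\[
 \int_1^\infty y^{2s}\,\Bigl|\log\prod_{k=1}^\infty
 \frac{1+y^2/\nu_k^2}{1+4y^2/(\pi k)^2}\Bigr|\,dy<\infty .
\]
\end{theorem}

Theorem~\ref{thm:super} is a regularity criterion only and does not describe
the spectra of bounded impedances. Stability for $s<0$ is not addressed here.

The proofs use the discriminant of the even periodic extension of $h$. Its
growth along the imaginary axis is measured by a function $K\ge0$, a periodic
counterpart of the entropy of Bessonov and Denisov~\cite{BD1}. The idea of
comparing such a quantity with Sobolev norms is taken from the work on
conservation laws \cite{KT,KVZ,BD2} and from the estimates for the
quasimomentum \cite{MO,KKo}. Interpolation of the discriminant at Dirichlet
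eigenvalues is classical, see e.g.~\cite{MT}, and the existence step is due to
Krein~\cite{KK,DM}. The main new ingredient is identity~\eqref{eq:key}, which
expresses $K$ through a series in the eigenvalues with nonnegative terms.

Section~\ref{sec:pre} introduces the discriminant, and Section~\ref{sec:as}
relates its asymptotics to the smoothness of~$\tau$. Theorems~\ref{thm:main},
\ref{thm:pars}, and \ref{thm:super} are proved in Section~\ref{sec:inv}, and
Theorem~\ref{thm:fail} in Section~\ref{sec:fail}. The Appendix contains the
facts on Sobolev spaces and the Tauberian theorems that we use.

\section{Preliminaries}\label{sec:pre}

We abbreviate $W_2^s(0,1)$ to $W_2^s$. For $s\in[-1,0)$ this is the space of
derivatives of functions in $W_2^{s+1}$, so that $\tau\in W_2^s$ means
$\vp\in W_2^{s+1}$. A function $h=e^\vp$ with $h^{\pm1}\in L_1(0,1)$ is called
an \emph{impedance}. We fix the additive constant in $\vp$ by requiring
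$\int_0^1h^{-1}=1$.

\begin{remark}\label{rem:miura}
For $\tau\in L_2(0,1)$ the substitution $u=h^{1/2}f$ carries \eqref{eq:imp} into
$-(\frac d{dx}+\tau)(\frac d{dx}-\tau)$ and gives the operators of Theorem~A
with $\si$ as in~\eqref{eq:miura}. Conversely, let $\si\in L_2(0,1)$ and
$\TN>0$. The solution of $-u''+qu=0$ with $u(0)=1$, $(u'-\si u)(0)=0$ has no
zeros on $[0,1]$, and $\tau=u'/u$ satisfies~\eqref{eq:miura}. The difference
$\si-\tau$ is absolutely continuous, hence lies in $W_2^s$ for $s<\frac12$, and
it lies in $W_2^1$ once $\tau\in L_4(0,1)$. Therefore $\si\in W_2^s$ if and only
if $\tau\in W_2^s$, for each $s\in[0,1]$.

For $s<0$ the function $\si$ is not a usable parameter. If
$\tau_N=\sqrt2\cos2\pi Nx$, then $\si_N\to x$ in $W_2^s$. On the other hand
$\vp_N\to0$ uniformly, so the eigenvalues tend to those for $\si=0$.
\end{remark}

We shall need a slightly wider class of equations. By a \emph{system} we mean
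\begin{equation}\label{eq:sys}
 u'=zh_2v,\qquad v'=-zh_1u\qquad\text{on }[0,X],
\end{equation}
where $X<\infty$ and $h_1,h_2\ge0$ are integrable, with $\int h_1>0$ and
$\int h_2=1$. An impedance gives the system with $X=1$, $h_1=h$, $h_2=1/h$. Let
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ be the transfer
matrix of \eqref{eq:sys} from $0$ to~$X$. Its entries are real entire functions
of $z$ of exponential type, $a,d$ are even, $b,c$ are odd, and
\[
 ad-bc=1,\qquad a(0)=d(0)=\dot b(0)=1,\qquad \dot c(0)=-\textstyle\int h_1 .
\]
For an impedance, the zeros of $a$ are $\pm\mu_n$, and those of $b$ are $0$ and
$\pm\la_n$. Put
\[
 \Xi:=ab,\qquad \Delta:=ad+bc=2ad-1=1+2bc .
\]

We always extend $h_1,h_2$ (and $\vp$) to even $2X$-periodic functions. If
$(u,v)$ is a solution, then so is $(u(-x),-v(-x))$. Hence the transfer matrix
from $-X$ to $X$ is
\begin{equation}\label{eq:mono}
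 \begin{pmatrix}a&b\\c&d\end{pmatrix}\begin{pmatrix}d&b\\c&a\end{pmatrix}
 =\begin{pmatrix}\Delta&2\Xi\\2cd&\Delta\end{pmatrix},
\end{equation}
and $\Delta$ is the discriminant of the periodic system.

\begin{lemma}\label{lem:pf}
For every impedance, (A1) holds, $\sum\ga_k/\nu_k^2<\infty$, and, with some
$\beta\ge0$,
\begin{equation}\label{eq:pf}
 \Xi(z)=z\prod_{k=1}^\infty\Bigl(1-\frac{z^2}{\nu_k^2}\Bigr),\qquad
 \frac{\Delta(z)}{\Xi(z)}=\frac1z+\sum_{k=1}^\infty\frac{2\ga_kz}{z^2-\nu_k^2}
 -\beta z .
\end{equation}
\end{lemma}

\begin{proof}
A solution with real initial data at $0$ satisfies
\[
 \im(\bar uv)(X)=-\im z\int_0^X(h_1|u|^2+h_2|v|^2).
\]
Thus $-\Delta/\Xi=-c/a-d/b$ maps the upper half-plane into itself. Since
$\Delta=-1$ at the zeros of $a$ and $\Delta=1$ at those of $b$, each zero $\nu$
of $\Xi$ is real and simple, and $\Delta(\nu)/\dot\Xi(\nu)>0$. The sign of
$\dot\Xi$ alternates along the zeros, which gives (A1). The product
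in~\eqref{eq:pf} is the Hadamard factorization, and it shows that
$\dot\Xi(\nu_k)=(-1)^k/\ga_k$. The remaining claims are the Herglotz
representation of the odd function $-\Delta/\Xi$.
\end{proof}

\section{Asymptotics of the discriminant}\label{sec:as}

For $z=iy$, $y>0$, and $p:=iv$, system \eqref{eq:sys} reads $u'=yh_2p$,
$p'=yh_1u$. Its transfer matrix over a period has positive entries and
determinant~$1$. We can therefore define $\om(y)>0$ and $I(y)>0$ by
\[
 \cosh\om(y)=\Delta(iy),\qquad I(y)=i\Delta(iy)/\Xi(iy).
\]
When \eqref{eq:pf} holds, we have
\begin{equation}\label{eq:I}
 I(y)=\frac1y+\sum_{k=1}^\infty\frac{2\ga_ky}{\nu_k^2+y^2}+\beta y,
 \qquad \log|\Xi(iy)|=\om(y)+O(\log y),\quad y\to\infty .
\end{equation}
In this section, integrals without limits and norms are taken over $(-X,X)$,
and $\|\cdot\|$ is the $L_2$-norm.

\begin{lemma}\label{lem:ric}
For every system the following holds.
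\begin{itemize}
\item[(a)] There is a periodic absolutely continuous $\psi=\psi_y$ such that
\begin{gather*}
 \psi'=y(h_1e^{-\psi}-h_2e^{\psi}),\qquad
 \om(y)=y\int h_1e^{-\psi}=y\int h_2e^{\psi},\\
 I(y)=2e^{\psi(X)}\coth\om(y).
\end{gather*}
\item[(b)] For every periodic absolutely continuous $\chi$,
\[
 \om(y)\le\frac12\int\sqrt{\chi'^2+y^2(h_1e^{-\chi}+h_2e^{\chi})^2}\,.
\]
\item[(c)] With $\xi:=\int_0^X\sqrt{h_1h_2}$, we have $\om(y)/y\to2\xi$ as
$y\to\infty$, and
\begin{equation}\label{eq:K}
 K(y):=\om(y)-2\xi y
 =\frac y2\int\bigl(\sqrt{h_1}\,e^{-\psi/2}-\sqrt{h_2}\,e^{\psi/2}\bigr)^2\ge0 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
By Perron's theorem there is a solution with $u,p>0$ that is multiplied by
$e^{\om}$ over each period. Put $\psi=\log(p/u)$. Then
$(\log u)'=yh_2e^\psi$ and $(\log p)'=yh_1e^{-\psi}$. The first row
of~\eqref{eq:mono} gives $e^\om=\cosh\om-2i\,\Xi(iy)e^{\psi(X)}$. This
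proves~(a) and~\eqref{eq:K}.

For (b), put $U=e^{\chi/2}u$ and $P=e^{-\chi/2}p$. Then
\[
 (U^2+P^2)'=\chi'\,(U^2-P^2)+y(h_1e^{-\chi}+h_2e^{\chi})\,2UP .
\]
By the Cauchy--Schwarz inequality, the derivative of $\log(U^2+P^2)$ is at most
the square root in~(b). It remains to integrate over a period.

By (b), $\limsup\om(y)/y\le\frac12\int(h_1e^{-\chi}+h_2e^\chi)$ for smooth
periodic $\chi$, and hence for all bounded measurable $\chi$. Take
$\chi=\frac12\log(h_1/h_2)$ truncated at the levels $\pm n$. The integrand is
at most $h_1+h_2$ and tends to $2\sqrt{h_1h_2}$ as $n\to\infty$. Together
with~\eqref{eq:K}, this proves~(c).
\end{proof}

For the rest of the section we consider an impedance. Then $X=\xi=1$, and
\eqref{eq:I} and Proposition~\ref{pro:taub}(a) give
\begin{equation}\label{eq:weyl}
 \nu_k\sim\pi k/2 .
\end{equation}
Put $g:=\vp-\psi$. Lemma~\ref{lem:ric} shows that $\psi'=2y\sinh g$ and
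$K=y\int(\cosh g-1)$. Since $t^2/2$ and $|\sinh t-t|$ are both at most
$\cosh t-1$, we obtain
\begin{equation}\label{eq:g}
 \psi'=2yg+r,\qquad \|g\|^2\le2K(y)/y,\qquad \|r\|_{L_1}\le2K(y).
\end{equation}
If $\vp$ is bounded, then
\begin{equation}\label{eq:max}
 \operatorname{ess\,inf}\vp\le\psi\le\operatorname{ess\,sup}\vp ,
\end{equation}
because the periodic function $\psi$ strictly decreases while it is above this
range and strictly increases while it is below it. In the other direction,
Lemma~\ref{lem:ric}(b) and the inequality $\sqrt{A^2+B^2}\le B+A^2/(2B)$ yield
\begin{equation}\label{eq:up}
 K(y)\le y\int\bigl(\cosh(\vp-\chi)-1\bigr)+\frac{\|\chi'\|^2}{8y}.
\end{equation}

\begin{proposition}\label{pro:K}
Let $s\in(-1,0)$ and $E_s:=\int_1^\infty y^{2s}K(y)\,dy$.
\begin{itemize}
\item[(a)] If $\vp\in W_2^{1/2}$, then $K(y)\to0$ as $y\to\infty$.
\item[(b)] If $\vp\in W_2^{1/2}\cup L_\infty$ and $\tau\in W_2^s$, then
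 $E_s<\infty$.
\item[(c)] If $E_s<\infty$, and either $K(y)\to0$ or $\vp\in L_\infty$, then
 $\tau\in W_2^s$.
\item[(d)] $\lim_{y\to\infty}yK(y)=\int_0^1\tau^2$, where the integral is
 $\infty$ if $\tau\notin L_2(0,1)$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $\vp=\sum\wh\vp_ne^{i\pi nx}$, and recall from the Appendix that
$\tau\in W_2^s$ if and only if $\sum|n|^{2s+2}|\wh\vp_n|^2<\infty$.

(a), (b). Let $\chi=\sum e^{-|n|/y}\wh\vp_ne^{i\pi nx}$ be the Poisson mean
of~$\vp$. The function $\vp-\chi$ has mean zero and is bounded, uniformly
in~$y$, in $W_2^{1/2}$ or in $L_\infty$. Hence
$\int(\cosh(\vp-\chi)-1)\le C\|\vp-\chi\|^2$, by Lemma~\ref{lem:exp} in the first
case and trivially in the second. Now \eqref{eq:up} gives
\[
 K(y)\le C\sum_n|\wh\vp_n|^2\min\{y,n^2/y\}.
\]
As $\min\{y,n^2/y\}\le|n|$, part (a) follows by dominated convergence. Part (b)
follows from $\int_0^\infty y^{2s}\min\{y,n^2/y\}\,dy=C_s|n|^{2s+2}$.

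(c). By \eqref{eq:g}, $\wh\vp_n=\wh g_n+(2y\wh g_n+\wh r_n)/(i\pi n)$ for
$n\ne0$. Thus, for $y\ge1$,
\[
 \sum_{|n|\ge y}|\wh\vp_n|^2\le C\frac{K(y)}y+C\sum_{|n|\ge y}\frac{|\wh r_n|^2}{n^2}.
\]
Since $|\wh r_n|\le K(y)$, the last sum is at most $CK(y)^2/y$. If $\vp$ is
bounded, then $|r|\le Cy|g|$ by~\eqref{eq:max}, and the last sum is at most
$CK(y)/y$. Under either assumption, therefore,
$\sum_{|n|\ge y}|\wh\vp_n|^2\le CK(y)/y$. Multiply this by $y^{2s+1}$ and
integrate over $y\ge1$.

(d). If $\tau\in L_2(0,1)$, then $\|\vp'\|^2=8\int_0^1\tau^2$, and
\eqref{eq:up} with $\chi=\vp$ gives $yK(y)\le\int_0^1\tau^2$. Conversely, let
$yK(y)\to\kappa<\infty$ along a sequence $y\to\infty$. By \eqref{eq:g}, along
this sequence $g\to0$ in $L_2$, $r\to0$ in $L_1$, and
$\limsup\|2yg\|^2\le8\kappa$. As $2yg=\vp'-g'-r\to\vp'$ in the sense of
distributions, we get $\vp'\in L_2$ and $\int_0^1\tau^2\le\kappa$.
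\end{proof}

\begin{lemma}\label{lem:slow}
Suppose that $K(y)\to0$. Then $I$ varies slowly at infinity, $\beta=0$, and
$2\Gamma_k\sim kI(\nu_k)$; in particular, $\Gamma_k\to\infty$. If, moreover,
$\vp$ is continuous on $[0,1]$, then $I(y)\to2h(1)$.
\end{lemma}

\begin{proof}
Let $y\ge2$, $J=[1-1/y,1]$, and $\eta\in[y/2,y]$. We use \eqref{eq:g} with
$\eta$ in place of~$y$. It gives $y\int_J|g|\le2\sqrt{K(\eta)}$, and hence
$\int_J|\psi_\eta'|\le4\sqrt{K(\eta)}+2K(\eta)$. Consequently,
\[
 \Bigl|\psi_\eta(1)-y\int_J\vp\Bigr|\le6\sqrt{K(\eta)}+2K(\eta)\to0 .
\]
Since $I(\eta)=2e^{\psi_\eta(1)}\coth\om(\eta)$, it follows that
$I(\eta)/I(y)\to1$, and that $I(y)\to2h(1)$ for continuous $\vp$. A slowly
varying function is $o(y)$, so $\beta=0$. Finally, apply
Proposition~\ref{pro:taub}(b) to the function $1+2\sum_{\nu_k^2\le t}\ga_k$,
whose Stieltjes transform is $I(\sqrt x)/\sqrt x$ by~\eqref{eq:I}. We obtain
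$1+2\Gamma_k\sim\frac2\pi\nu_kI(\nu_k)\to\infty$, and \eqref{eq:weyl} completes
the proof.
\end{proof}

\section{The inverse problem}\label{sec:inv}

We first construct a system from the spectral data. The following lemma is
essentially Krein's theorem on the two spectra of a string \cite{KK,DM}. We
include the proof by Stieltjes approximation (cf.~\cite{E}) to have it in the
form needed here.

\begin{lemma}\label{lem:krein}
Assume (A1) and (A2$'$). Then there is a system with $h_1+h_2=1$ for which
$a(z)=\prod(1-z^2/\mu_n^2)$, $b(z)=z\prod(1-z^2/\la_n^2)$, and \eqref{eq:pf}
holds with $\beta=0$.
\end{lemma}

\begin{proof}
Let $a_N$ and $b_N$ be these products restricted to $n\le N$. By (A1), $b_N/a_N$
is an odd rational Herglotz function. Its Stieltjes continued fraction, that
is, the Euclidean algorithm, gives positive numbers $l_j$ and $m_j$ such that
$(a_N,b_N)$ is the first row of
\[
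 \begin{pmatrix}1&zl_N\\0&1\end{pmatrix}
 \begin{pmatrix}1&0\\-zm_N&1\end{pmatrix}\cdots
 \begin{pmatrix}1&0\\-zm_1&1\end{pmatrix}
 \begin{pmatrix}1&zl_0\\0&1\end{pmatrix}.
\]
This product is the transfer matrix of a system on an interval $[0,X_N]$, with
$(h_1,h_2)$ equal alternately to $(0,1)$ and $(1,0)$. Here
$\deg\Delta_N\le4N<\deg\Xi_N$ and $\Delta_N(\nu_k)=(-1)^k$ for $k\le2N$, so that
\begin{equation}\label{eq:pfN}
 \frac{\Delta_N(z)}{\Xi_N(z)}=\frac1z+\sum_{k\le2N}\frac{2\ga_{k,N}z}{z^2-\nu_k^2},
 \qquad
 \ga_{k,N}:=\frac12\prod_{j\le2N,\ j\ne k}\Bigl|1-\frac{\nu_k^2}{\nu_j^2}\Bigr|^{-1}.
\end{equation}
Note that $\ga_{k,N}$ increases to $\ga_k$ as $N\to\infty$. Since
$\Delta_N(z)=1-2z^2\sum m_j+O(z^4)$, comparing the coefficients of $z$
in~\eqref{eq:pfN} gives
\[
 X_N=\sum l_j+\sum m_j=1+\sum_{k\le2N}\bigl(\ga_{k,N}+\tfrac12\bigr)\nu_k^{-2}.
\]
By (A2$'$), $X_N$ increases to a finite limit $X$. Extend the coefficients by
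zero to $[0,X]$ and pass to a subsequence along which they converge
weakly-$*$ in $L_\infty(0,X)$. The limit is a system with $h_1+h_2=1$. The
transfer matrices converge, since each iterated integral in their power series
converges and the $n$-th term is bounded by $(X|z|)^n/n!$. Dominated
convergence in~\eqref{eq:pfN} gives~\eqref{eq:pf} with $\beta=0$.
\end{proof}

The next lemma links the eigenvalues to the function $K$.

\begin{lemma}\label{lem:key}
Suppose that a system satisfies \eqref{eq:pf} with $\beta=0$, where (A1) holds
and $\nu_k\sim\pi k/2$. Then $\xi=1$ and, for all $y>0$,
\begin{equation}\label{eq:key}
 Q(y):=1-\frac{\cosh2y}{\cosh(2y+K(y))}
 =\frac{4y}{I(y)}\sum_{k=1}^\infty\frac{\ga_k\sin^2\tn_k}{\nu_k^2+y^2}.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{pro:taub}(a), $\log|\Xi(te^{i\theta})|\sim2t|\sin\theta|$ as
$t\to\infty$ on every nonreal ray. Hence $\om(y)\sim2y$ by~\eqref{eq:I}.
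Lemma~\ref{lem:ric}(c) now gives $\xi=1$ and
$\Delta(iy)=\cosh(2y+K(y))\ge\cosh2y$. Put
\[
 F(z):=\frac1z+\sum_{k=1}^\infty\frac{2\ga_kz\cos2\tn_k}{z^2-\nu_k^2},
 \qquad R(z):=\frac{\cos2z}{\Xi(z)}-F(z).
\]
Since $\cos2\nu_k=(-1)^k\cos2\tn_k$ and $\dot\Xi(\nu_k)=(-1)^k/\ga_k$, the
function $R$ is entire and odd. We claim that $R=0$.

The bound $|\Xi(z)F(z)|\le(1+C|z|^2)\prod(1+|z|^2/\nu_k^2)$ shows that $\Xi R$
is of exponential type. So is $R$, being an entire quotient of two such
functions. On a nonreal ray, $F(z)=O(|z|)$ and $|\cos2z/\Xi(z)|=e^{o(|z|)}$. Thus
the indicator of $R$ is nonpositive, and $R$ is of type zero. On the imaginary
axis,
\[
 |R(iy)|\le\frac{\Delta(iy)}{|\Xi(iy)|}+|F(iy)|\le2I(y)=o(y).
\]
An entire function of exponential type zero that is bounded on a line is
constant \cite[Ch.~6]{B}. Applied to $R(z)/z$, this proves the claim.

Subtracting the equality $\cos2z/\Xi=F$ from \eqref{eq:pf}, we obtain
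\[
 \frac{\Delta(z)-\cos2z}{\Xi(z)}=\sum_{k=1}^\infty\frac{4z\ga_k\sin^2\tn_k}{z^2-\nu_k^2}.
\]
Put $z=iy$ and divide by $\Delta(iy)/\Xi(iy)$.
\end{proof}

Since $(\log\cosh)'=\tanh$, we have $1-e^{-K\tanh2y}\le Q\le1-e^{-K}$. Hence, as
$y\to\infty$,
\begin{equation}\label{eq:QK}
 Q\to0\iff K\to0,\quad\text{and in that case } Q=(1+o(1))K .
\end{equation}

\begin{lemma}\label{lem:sum}
Let $s\in(-1,0)$, and let an impedance satisfy $K(y)\to0$. Then $E_s<\infty$ if
and only if \eqref{eq:main} holds.
\end{lemma}

\begin{proof}
By \eqref{eq:weyl} and Lemma~\ref{lem:slow}, identity \eqref{eq:key} applies.
In view of \eqref{eq:QK}, $E_s$ is finite if and only if so is
\[
 \int_1^\infty y^{2s}Q(y)\,dy=4\sum_{k=1}^\infty\ga_k\sin^2\tn_k
 \int_1^\infty\frac{y^{2s+1}\,dy}{I(y)(\nu_k^2+y^2)} .
\]
Substitute $y=\nu_kt$. By Proposition~\ref{pro:taub}(c) and dominated
convergence, the last integral is asymptotic to
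\[
 \frac{\nu_k^{2s}}{I(\nu_k)}\int_0^\infty\frac{t^{2s+1}\,dt}{1+t^2}.
\]
By Lemma~\ref{lem:slow}, this is asymptotic to a positive multiple of
$k^{2s+1}/\Gamma_k$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:pars}]
We distinguish three cases.

\textbf{Case 1: $s\in[-\frac12,0)$.} Let $\tau\in W_2^s$. Then
$\vp\in W_2^{1/2}$, so $h$ is an impedance by Lemma~\ref{lem:exp}. By
Proposition~\ref{pro:K}, $K(y)\to0$ and $E_s<\infty$. Conditions (A1) and
(A2$'$) follow from Lemma~\ref{lem:pf}, \eqref{eq:weyl}, and
Lemma~\ref{lem:slow}, and \eqref{eq:main} follows from Lemma~\ref{lem:sum}.

Conversely, assume (A1), (A2$'$), and \eqref{eq:main}. Take the system given by
Lemma~\ref{lem:krein}. Lemma~\ref{lem:key} applies to it; in particular,
$\xi=1$.

We first show that $K(y)\to0$. As $2s+1\ge0$, the series
$\sum\ga_k\Gamma_k^{-1}\sin^2\tn_k$ converges. Hence for every $\eps>0$ there is
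$C_\eps$ such that
\[
 \sum_{k\le n}\ga_k\sin^2\tn_k\le\eps\Gamma_n+C_\eps\qquad\text{for all }n .
\]
Summation by parts against the decreasing sequence $(\nu_k^2+y^2)^{-1}$,
together with \eqref{eq:I} and \eqref{eq:key}, gives
\[
 Q(y)\le2\eps+\frac{4C_\eps}{yI(y)} .
\]
Since $\sum\ga_k=\infty$, we have $yI(y)\to\infty$. Thus $Q(y)\to0$, and
$K(y)\to0$ by~\eqref{eq:QK}.

Next we show that the set $Z=\{t\in[0,X]: h_1(t)h_2(t)=0\}$ has measure zero.
Let $y\ge1$. By Lemma~\ref{lem:ric},
$\int h_1e^{-\psi}=\int h_2e^{\psi}=\om(y)/y\le C$, so the minimum of each of
the functions $e^{\pm\psi}$ is bounded independently of~$y$. Also
$(e^\psi)'\le yh_1\le y$ and $(e^{-\psi})'\le yh_2\le y$. By periodicity,
$e^{\pm\psi}\le Cy$ everywhere. On $Z$ the integrand in \eqref{eq:K} equals
$e^\psi$ or $e^{-\psi}$, and so is at least $1/(Cy)$. Therefore $|Z|\le CK(y)$,
and letting $y\to\infty$ gives $|Z|=0$.

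It follows that $x(t)=\int_0^t\sqrt{h_1h_2}$ is a bijection of $[0,X]$ onto
$[0,1]$ that is absolutely continuous together with its inverse. In the
variable $x$ the system becomes that of $h=\sqrt{h_1/h_2}$. This is an
impedance, because $\int h\,dx=\int h_1\,dt$ and
$\int h^{-1}dx=\int h_2\,dt=1$. The transfer matrix is unchanged, so $h$ has
the prescribed spectra and the same function $K$. By Lemma~\ref{lem:sum},
$E_s<\infty$, and $\tau\in W_2^s$ by Proposition~\ref{pro:K}(c).

\textbf{Case 2: $s=0$.} By Case~1, in both directions of the proof we know
that (A1) and (A2$'$) hold and that the sequences are the spectra for some
$\tau\in W_2^{-1/4}$. Then $\vp$ is continuous and $K(y)\to0$. By
Lemma~\ref{lem:slow}, $I(y)\to2\ga$ and $\Gamma_k/k\to\ga$, where $\ga:=h(1)$.
Multiply \eqref{eq:key} by $y$ and let $y\to\infty$.
Proposition~\ref{pro:K}(d), \eqref{eq:QK}, and monotone convergence give
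\[
 \int_0^1\tau^2=\frac2\ga\sum_{k=1}^\infty\ga_k\sin^2\tn_k ,
\]
where both sides may be infinite. This settles the case $s=0$ and proves
Theorem~\ref{thm:pars}.

\textbf{Case 3: $s\in(0,\frac12)$.} By Case~2 we may assume that the sequences
are the spectra for some $\tau\in L_2(0,1)$, so that $\tn_k\to0$. By
\cite[Lemma~3.2]{HM}, constant multiples of $a$ and $b$ differ from $\cos z$ and
$\sin z$ by Fourier transforms of functions in $L_2(-1,1)$. By the
Riemann--Lebesgue lemma, $\ga_k=1/|\dot\Xi(\nu_k)|$ then has a finite positive
limit. Thus \eqref{eq:main} is equivalent to~\eqref{eq:lin}, and the claim
follows from Theorem~A and Remark~\ref{rem:miura}.

Finally, the spectra determine $a$ and $b$. Up to the standard change of the
spectral parameter, $b/a$ is the Weyl function of the string that carries the
mass $\int_0^xh$ on the segment $[0,\int_0^xh^{-1}]$. By Krein's uniqueness
theorem \cite{KK,DM}, the Weyl function determines the string. The density of
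this string is $h^2$, and $x$ is the integral of the square root of the
density. Hence $h$ and $\tau$ are determined.
\end{proof}

\begin{remark}
None of the three conditions in (A2$'$) can be omitted. The sequence
$\nu_k=3\pi k/2$ violates only the first. The sequence $(\pi k/2)$ with two
points inserted below $\pi/2$ violates only the second, and $\nu_k=\pi(k+2)/2$
violates only the third. In each example $\sin\tn_k=0$ for large~$k$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
By \eqref{eq:max} and Lemma~\ref{lem:ric}(a), $\log I(y)$ is bounded for
$y\ge1$. The product in the statement equals
\[
 \frac{2|\Xi(iy)|}{\sinh2y}=\frac{2\cosh(2y+K(y))}{I(y)\sinh2y},
\]
so its logarithm is $K(y)+O(1)$. Since $2s<-1$, the integral in the statement is
finite if and only if $E_s<\infty$. It remains to apply parts (b) and (c) of
Proposition~\ref{pro:K}.
\end{proof}

\section{Failure of the linear criterion}\label{sec:fail}

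\begin{proof}[Proof of Theorem~\ref{thm:fail}]
(a) By Lemma~\ref{lem:exp} and the inequality $(e^t-1)^2\le2(\cosh2t-1)$, the
functions $h^{\pm1}\in L_1(0,1)$ depend continuously on $\tau\in W_2^s$. Hence so
does $\Xi$, locally uniformly in $z$, and by Hurwitz's theorem so does
each~$\nu_k$. Denote the sum in \eqref{eq:lin} by $\Sigma(\tau)$. The sets
$\{\Sigma\le M\}$ are closed, and it suffices to show that $\Sigma$ is unbounded
on every ball.

Fix a Lipschitz function $\vp_0$ (such functions are dense in $W_2^{s+1}$) and
a number $\delta>0$. Up to an additive constant, put
\[
 \vp=\vp_0-\eps\cos2\pi Nx,\qquad \eps:=\delta N^{-1-s}.
\]
The norm of the perturbation in $W_2^{s+1}$ is at most $C\delta$. As
$N\to\infty$, we have $\eps\to0$ and $A:=\eps N=\delta N^{-s}\to\infty$. Apply
the min-max principle to the $N$ disjointly supported functions obtained by
restricting $\sin\pi Nx$ to the intervals $[(j-1)/N,j/N]$. On each interval
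$\vp_0$ varies by $O(1/N)$, so
\[
 \frac{\la_N^2}{\pi^2N^2}\le\bigl(1+O(N^{-1})\bigr)
 \frac{\int_0^\pi e^{-\eps\cos2t}\cos^2t\,dt}{\int_0^\pi e^{-\eps\cos2t}\sin^2t\,dt}
 =1-\eps+O(\eps^2+N^{-1}).
\]
Thus $\tn_{2N}\le-A$ for large $N$. By (A1), $\tn_k\le-A/2$ whenever
$2N-A/\pi\le k\le2N$. Therefore
\[
 \Sigma(\tau)\ge C^{-1}N^{2s}A^3=C^{-1}\delta^3N^{-s}\to\infty .
\]

(b) Let $k_j=4^j$ and $x_j=\pi k_j/2$ for $j\ge1$. Take $\tn_{k_j}=t_j\in(0,\pi/2)$
and $\tn_k=0$ for all other $k$. Then (A1) and \eqref{eq:lin} hold, and
$\ga_k=1/|\dot\Xi(\nu_k)|$, where
\[
 \Xi(z)=\frac{\sin2z}2\prod_{j=1}^\infty\frac{1-z^2/(x_j+t_j)^2}{1-z^2/x_j^2}.
\]
At $z=\nu_k$ with $k\ne k_j$, the modulus of the $j$-th factor is
\[
 e^{O(1/k_j)}\Bigl|1+\frac{t_j}{x_j-\nu_k}\Bigr|.
\]
The sums $\sum_{j:\,k_j\ne k}|k_j-k|^{-1}$ are bounded uniformly in $k$. It
follows that $\ga_{k_j}\asymp t_j/\sin2t_j$ for any choice of the numbers $t_j$,
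and that $\ga_k\asymp1$ for all $k$ if every $t_j\le\pi/4$.

Now choose $t_j=\pi/2-k_j^{-2}$. Then $\ga_{k_j}\asymp k_j^2$, and (A2$'$)
fails. For the numbers $t_j/2$ we have $\ga_k\asymp1$, so (A2$'$) holds, and
\eqref{eq:main} holds because $\sum k_j^{2s}<\infty$. Both claims now follow
from Theorem~\ref{thm:main}.
\end{proof}

\appendix
\section{Sobolev spaces and Tauberian theorems}

For $t\in[0,1]$, a function belongs to $W_2^t(0,1)$ if and only if its even
$2$-periodic extension $\sum\wh f_ne^{i\pi nx}$ satisfies
$\sum|n|^{2t}|\wh f_n|^2<\infty$. This is clear for $t=0$ and $t=1$, and follows
for the other $t$ by interpolation. The next lemma is a known form of
Trudinger's inequality, cf.~\cite{O}. Norms are taken over $(-1,1)$.

\begin{lemma}\label{lem:exp}
If $f$ is real, $2$-periodic, of mean zero, and
$[f]^2:=\sum|n||\wh f_n|^2\le B^2$, then
\[
 \int_{-1}^1(\cosh f-1)\,dx\le C(B)\|f\|^2 .
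\]
\end{lemma}

\begin{proof}
Let $p\ge4$ and $N\ge1$. Apply the Hausdorff--Young inequality, and then
H\"older's inequality separately for $|n|\le N$ and $|n|>N$. Since
$\sum_{n>N}n^{-p/(p-2)}\le\frac p2N^{-2/(p-2)}$, we obtain
\[
 \|f\|_{L_p}\le C\bigl(N^{1/2-1/p}\|f\|+\sqrt p\,N^{-1/p}[f]\bigr).
\]
The choice $N=[f]^2/\sum|\wh f_n|^2$ gives
$\|f\|_{L_p}^p\le(C\sqrt p)^pB^{p-2}\|f\|^2$. Divide by $p!$ and sum over
even~$p$.
\end{proof}

In particular, $e^{\pm\vp}$ is integrable whenever $\vp\in W_2^{1/2}$. For
$s<-\frac12$ and small $\eps>0$, the space $W_2^{s+1}$ contains the functions
$|x-x_0|^{-\eps}$. A convergent series of positive multiples of these, with
$x_0$ running over a dense set, gives $\vp\in W_2^{s+1}$ for which $e^\vp$ is
integrable on no interval.

We also use three classical results. Part (a) below is the Valiron--Titchmarsh
theorem \cite[Ch.~4]{B}. Part (b) is Karamata's Tauberian theorem for the
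Stieltjes transform, and part (c) is Potter's bound
\cite[Theorems~1.7.4 and~1.5.6]{BGT}.

\begin{proposition}\label{pro:taub}
\leavevmode
\begin{itemize}
\item[(a)] Let $\Xi(z)=z\prod(1-z^2/\nu_k^2)$, where $0<\nu_1<\nu_2<\dots$ and
 $\sum\nu_k^{-2}<\infty$. Then $\nu_k\sim\pi k/2$ if and only if
 $\log|\Xi(iy)|\sim2y$ as $y\to\infty$. In that case
 $\log|\Xi(te^{i\theta})|\sim2t|\sin\theta|$ as $t\to\infty$ whenever
 $\sin\theta\ne0$.
\item[(b)] Let $V$ be nondecreasing and right-continuous with $V(0-)=0$, and let
 $\Lambda$ be slowly varying. If
 $\int_{[0,\infty)}(t+x)^{-1}dV(t)\sim x^{-1/2}\Lambda(x)$ as $x\to\infty$, then
 $V(t)\sim\frac2\pi t^{1/2}\Lambda(t)$ as $t\to\infty$.
\item[(c)] If $\Lambda$ is positive, continuous, and slowly varying on
 $[1,\infty)$, then for every $\eps>0$ and all $x,y\ge1$ one has
 $\Lambda(x)/\Lambda(y)\le C_\eps\max\{x/y,y/x\}^\eps$.
\end{itemize}
\end{proposition}

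\end{document}
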